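\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title[$CR$-hypoellipticity and extension without wedges]
{$CR$-hypoellipticity and holomorphic extension without wedges}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 32V25; Secondary: 32V10, 32E20, 32W05, 35H10}
\keywords{$CR$-hypoelliptic, holomorphic extension, polynomial hull,
Baouendi--Treves formula}

\begin{document}
\begin{abstract}
Nacinovich and Porten proved that the germs of $CR$ distributions at a
point of an embedded $CR$ manifold are all smooth exactly when they all
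extend holomorphically to an ambient neighborhood. We give a short proof
whose only nonelementary ingredient is H\"ormander's basic $L^2$ existence
theorem for $\bar\partial$ in $\C^n$. Minimality, wedge extension and
envelopes of holomorphy are not used, and the argument applies to every
locally integrable structure.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}
Consider a smooth $CR$ manifold $M$, with $CR$ dimension $m$ and $CR$
codimension $d$, and put $n=m+d$. A \emph{$CR$ distribution} is a
distribution annihilated by all smooth sections of the structure bundle
$T^{0,1}M$. One calls $M$ \emph{$CR$-hypoelliptic} at $p_0$ when each germ
of a $CR$ distribution at $p_0$ is the germ of a $\cC^\infty$ function.

A \emph{local $CR$-embedding} at $p_0$ is a smooth embedding $\phi$ of a
neighborhood of $p_0$ into some $\C^\nu$, under which $T^{0,1}M$ becomes
the bundle of $(0,1)$ vectors tangent to the image. It is \emph{generic}
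if $\nu=n$. The differentials of the components of $\phi$ span the
annihilator of $T^{0,1}M$, which has rank $n$. Hence $n$ suitable
components always form a generic local $CR$-embedding near $p_0$.

The \emph{holomorphic extension property} at $p_0$ means that, for some
generic local $CR$-embedding $\phi$, each germ of a $CR$ distribution at
$p_0$ can be written as $\tilde u\circ\phi$, with $\tilde u$ holomorphic
near $\phi(p_0)$. The purpose of this note is to give a simpler proof of
the following result.

\begin{thm}[Nacinovich--Porten {\cite[Theorem 1.1]{NP}}]\label{main}
Suppose that $M$ has a local $CR$-embedding at $p_0$. Then
$CR$-hypoellipticity at $p_0$ and the holomorphic extension property at
$p_0$ are equivalent. When they hold, any generic local $CR$-embedding at
$p_0$ can be used for the extension.
\end{thm}

Our argument does not need $\phi$ to be injective. It therefore also gives
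a version for locally integrable structures, where the extension property
is known as \emph{hypocomplexity} (see \cite{Tr}).

\begin{thm}\label{lis}
Let $Z_1,\dots,Z_n$ be smooth complex functions with $\C$-linearly
independent differentials on a manifold $N$, and let $p_0\in N$. Call a
distribution a solution if it is annihilated by all smooth complex vector
fields that annihilate $Z=(Z_1,\dots,Z_n)$. Then all germs of solutions at
$p_0$ are smooth if and only if they all have the form $\tilde u\circ Z$,
with $\tilde u$ holomorphic near $Z(p_0)$.
\end{thm}

The only earlier proof of Theorem~\ref{main} known to us is the original
one; we refer to the arXiv version of \cite{NP} throughout. It derives
minimality from a theorem of Baouendi and Rothschild \cite{BR}, and then
extends $CR$ distributions to a wedge by Tumanov's theorem \cite{Tu}. Next
it passes to the envelope of holomorphy of the wedge, a Riemann domain,
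and to its abstract boundary. There an unbounded function of polynomial
growth is built inductively from \cite[Proposition 2.5.4]{JP}. The theory
of boundary values on wedges \cite{BER} turns it into a singular $CR$
distribution.

None of these steps occurs below. We keep from \cite{NP} the idea of
testing regularity against holomorphic functions with polynomial bounds,
but we get such a function by solving one $\bar\partial$-equation on an
explicit open subset of $\C^n$. The outcome is that, for a compact
neighborhood $K$ of $p_0$ in $M$, the polynomial hull of the
$\eps$-neighborhood of $K$ contains a ball of radius $c\sqrt\eps$ about
$p_0$. This ball shrinks with $\eps$. The main observation is that the
gain from $\eps$ to $c\sqrt\eps$, for a \emph{single} small $\eps$,
already forces holomorphic extension.

The individual tools are classical. Lemma~\ref{deriv} is the usual a
priori estimate attached to a regularity property. A category argument and
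hulls of $\eps$-neighborhoods also appear in \cite[\S4]{NP}, where
extension of smooth $CR$ functions is the hypothesis. In Lemma~\ref{hull}
we extend a simple pole from a complex line, as in the solution of the Levi
problem, by the logarithmic weights of H\"ormander and Bombieri
\cite{Bo,H1}. Lemma~\ref{heat} is the construction of Baouendi and Treves
\cite{BT}, which we reprove because we need a bound off $M$. The last step
uses Bochner's subordination of the Poisson kernel to the heat kernel (see
\cite[Ch.~III]{St}). It is akin to the treatment of analyticity by harmonic
functions of one more variable in \cite[\S9.1]{H2}, and it does the work
usually assigned to the FBI transform (see \cite[Ch.~IX]{Tr}).

The note is arranged as follows. In \S\ref{sec2} we choose coordinates and
turn $CR$-hypoellipticity into an inequality. Theorem~\ref{main} is proved
in \S\ref{sec3}, and Theorem~\ref{lis} in \S\ref{sec4}.

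\section{$CR$-hypoellipticity}\label{sec2}
Fix an arbitrary generic local $CR$-embedding at $p_0$ and use it to regard
$M$ as a submanifold of $\C^n$, with $p_0=0$. Denote the inclusion by $Z$.
Since the $dZ_j$ are independent, there are real tangent vectors
$X_1,\dots,X_n$ at $p_0$ whose images under $dZ$ form a basis of $\C^n$.
After a linear change of coordinates this is the standard basis. Complete
$x=\re Z$ to coordinates $(x,\eta)\in\R^n\times\R^m$ centered at $p_0$,
with $d\eta(X_j)=0$ for all $j$. Then
\begin{equation}\label{coord}
Z(x,\eta)=x+i\Phi(x,\eta),\qquad \Phi(0,0)=0,\quad \Phi_x(0,0)=0,
\end{equation}
where $\Phi$ is smooth and $\R^n$-valued.

We write $|z|$ for the Euclidean norm and $B_r$ for the ball $\{|z|<r\}$ in
$\C^n$. For $K\subset\C^n$ compact, put
$K_\eps=\{p+h\mid p\in K,\ |h|\le\eps\}$. We also set
\[
z^2=\sum_{j=1}^n z_j^2,\qquad
\partial_j=\frac{\partial}{\partial z_j},\qquad
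\Delta=\sum_{j=1}^n\partial_j^2 .
\]

\begin{lem}\label{deriv}
Let $M$ be $CR$-hypoelliptic at $0$, and let $K$ be a compact neighborhood
of $0$ in $M$. For each multi-index $\alpha$ there is a constant
$C_\alpha$ such that
\begin{equation}\label{est}
|\partial^\alpha f(0)|\le C_\alpha\sup\nolimits_K|f|
\end{equation}
for every function $f$ holomorphic on some neighborhood of $K$ in $\C^n$.
\end{lem}

\begin{proof}
The matrix $Z_x$ is invertible near $0$. So there are smooth complex vector
fields $L_1,\dots,L_n$ near $0$ in $M$ with $L_jZ_k=\delta_{jk}$. By the
chain rule, $L^\alpha(f\circ Z)=(\partial^\alpha f)\circ Z$ for
holomorphic $f$.

Let $A$ be the closed subspace of $\cC^0(K)$ consisting of the functions
that are $CR$ distributions on the interior of $K$ in $M$. Each $u\in A$
is smooth near $0$. Let $\rho_j$ be standard mollifiers in the variables
$(x,\eta)$, with supports shrinking to $0$, and let $(L^\alpha)'$ be the
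formal transpose of $L^\alpha$. Then
\[
L^\alpha u(0)=\lim_{j\to\infty}\int u\,(L^\alpha)'\rho_j\,dx\,d\eta,
\qquad u\in A.
\]
Thus $u\mapsto L^\alpha u(0)$ is a pointwise limit of bounded linear
functionals on a Banach space, and it is bounded by the Banach--Steinhaus
theorem. Taking $u=f\circ Z$ gives \eqref{est}.
\end{proof}

\section{Proof of Theorem~\ref{main}}\label{sec3}
Restrictions of holomorphic functions are smooth, so the extension property
implies $CR$-hypoellipticity. For the converse, the plan is to approximate
a $CR$ function by entire functions $u_s$ which solve the heat equation and
are under control on $K_\eps$. The inequality \eqref{est} transfers this
control to a ball much larger than $\eps$. An average of the $u_s$ then
solves the Laplace equation in $(z,t)$, and its Taylor series at $t=3\eps$
converges beyond $t=0$. The value at $t=0$ is the extension.

We quote one result, H\"ormander's existence theorem
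\cite[Theorem 4.4.2]{H1}:

\smallskip\noindent
\textsl{Let $\Omega\subset\C^n$ be a pseudoconvex open set, $\psi$ a
plurisubharmonic function on $\Omega$, and $\omega$ a $\bar\partial$-closed
$(0,1)$-form with $\int_\Omega|\omega|^2e^{-\psi}<\infty$. Then
$\bar\partial v=\omega$ has a solution $v\in L^2_{\mathrm{loc}}(\Omega)$
with}
\[
\int_\Omega|v|^2e^{-\psi}(1+|z|^2)^{-2}\le\int_\Omega|\omega|^2e^{-\psi}.
\]

\begin{lem}\label{hull}
Let $K\subset\C^n$ be a compact set which contains $0$ and satisfies
\eqref{est} for $|\alpha|=2n+3$. There is $c>0$ such that, for all entire
functions $f$ and all $0<\eps\le1$,
\[
|f(a)|\le\sup\nolimits_{K_\eps}|f|\qquad\text{whenever } |a|<c\sqrt\eps .
\]
\end{lem}

\begin{proof}
Suppose that $|f(a)|>\sup_{K_\eps}|f|$. We must bound $|a|$ from below. The
constants $C$ will not depend on $f$, $a$ or $\eps$. Fix a ball
$B_R\supset K_1$, put $\delta=\eps/3$, and let
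\[
\Omega=\Big\{z\in B_R\;\Big|\;\max_{|h|\le2\delta}|f(z+h)|<|f(a)|\Big\}.
\]
This is a sublevel set of a continuous plurisubharmonic function in a ball,
so it is open and pseudoconvex. By its definition,
\[
K_\delta\subset\Omega,\qquad |z-a|>2\delta\quad\text{for all }z\in\Omega .
\]
In particular $a\ne0$. A unitary change of coordinates multiplies
$\max_{|\alpha|=2n+3}C_\alpha$ by at most a factor depending on $n$. We may
therefore assume that $a=(|a|,0)$, where $z=(z_1,z')\in\C\times\C^{n-1}$.

We claim that there is a holomorphic function $F$ on $\Omega$ with
\begin{equation}\label{pole}
F=\frac1{|a|-z_1}\quad\text{on }\Omega\cap\{z'=0\},\qquad
\|F\|_{L^2(\Omega)}\le C\delta^{-2}.
\end{equation}
For $n=1$ the first formula defines such an $F$. For $n>1$, fix
$\chi\in\cC^\infty_0(\{|z'|<1\})$ with $\chi=1$ for $|z'|\le1/2$, and set
\[
g(z)=\frac{\chi(z'/\delta)}{|a|-z_1},
\]
with $g=0$ where the numerator vanishes. On $\Omega\cap\{|z'|\le\delta\}$
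the denominator has modulus greater than $\delta$. Hence $g$ is smooth on
$\Omega$, with $|g|\le C\delta^{-1}$ and $|\bar\partial g|\le
C\delta^{-2}$. The form $\bar\partial g$ vanishes outside
$B_R\cap\{\delta/2\le|z'|\le\delta\}$, a set of volume at most
$C\delta^{2n-2}$. H\"ormander's theorem, with $\psi=(2n-2)\log|z'|$, yields
$v$ with $\bar\partial v=\bar\partial g$ and
\[
\int_\Omega|v|^2|z'|^{2-2n}
\le C\int_\Omega|\bar\partial g|^2|z'|^{2-2n}\le C\delta^{-4}.
\]
The function $F=g-v$ is holomorphic, so $v$ is continuous. The weight
$|z'|^{2-2n}$ is not integrable near any point of $\{z'=0\}$, so $v=0$ on
$\Omega\cap\{z'=0\}$. The weight is also bounded below on $B_R$, so
$\|v\|_{L^2(\Omega)}\le C\delta^{-2}$. This proves \eqref{pole}.

The mean value inequality, on balls of radius $\delta$ centered in $K$,
gives $\sup_K|F|\le C\delta^{-n-2}$. By \eqref{pole} and \eqref{est},
\[
(2n+3)!\,|a|^{-2n-4}=|\partial_1^{2n+3}F(0)|\le C\delta^{-n-2}.
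\]
Therefore $|a|\ge c\sqrt\eps$.
\end{proof}

The next lemma holds without any assumption of hypoellipticity.

\begin{lem}\label{heat}
Let $u$ be a smooth $CR$ function near $0$ in $M$. There are a compact
neighborhood $K$ of $0$ in $M$, a constant $C$, and entire functions $u_s$
depending smoothly on $s>0$, such that
\begin{itemize}
\item[\bf (a)] $\partial u_s/\partial s=\Delta u_s$;
\item[\bf (b)] $|u_s(p+h)|\le Ce^{|h|^2/s}$ for all $p\in K$, $h\in\C^n$
and $s>0$;
\item[\bf (c)] $u_s(p)\to u(p)$ as $s\to0$, for all $p\in K$.
\end{itemize}
\end{lem}

\begin{proof}
Let $G_s(z)=(4\pi s)^{-n/2}e^{-z^2/(4s)}$ and
$\Gamma=\{v\in\C^n\mid|\im v|\le\frac12|\re v|\}$. For $v\in\Gamma$ and
$h\in\C^n$ we have
\[
\re\big((v+h)^2\big)\ge\tfrac35|v|^2-2|v||h|-|h|^2
\ge\tfrac1{10}|v|^2-3|h|^2,
\]
and consequently
\begin{equation}\label{gauss}
|G_s(v+h)|\le s^{-n/2}e^{-|v|^2/(40s)}\,e^{|h|^2/s}.
\end{equation}

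Choose $r>0$ so that $u$ is smooth and $CR$, and $\|\Phi_x\|\le1/4$, near
$\{|x|\le r,\ |\eta|\le r\}$. Then the difference of any two points of a
slice $\Sigma_\eta=\{Z(x,\eta)\mid|x|\le r\}$, with $|\eta|\le r$, belongs
to $\Gamma$. For $|x|=r$ we have $|\re Z(x,0)|=r$ and
$|\im Z(x,0)|\le r/4$. By continuity there is $0<\rho<r$ such that
$K=Z(\{|x|\le\rho,\ |\eta|\le\rho\})$ satisfies
\begin{equation}\label{side}
p-Z(x,\eta)\in\Gamma\setminus B_{r/2}
\qquad\text{for }p\in K,\ |x|=r,\ |\eta|\le\rho .
\end{equation}
Orient the slices by $x$, write $dw=dw_1\wedge\dots\wedge dw_n$, and define
\[
u_s(z)=\int_{\Sigma_0}G_s(z-w)\,u(w)\,dw .
\]
These functions are entire, and they satisfy {\bf (a)} because $G_s$ does.

Let $p=Z(\xi,\eta)\in K$ and $z=p+h$. The integrand is a closed form on
$M$, because the differential of a $CR$ function is a combination of the
$dw_j$. Apply Stokes' theorem to the chain
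$(x,\theta)\mapsto Z(x,\theta\eta)$, where $|x|\le r$ and
$0\le\theta\le1$. We obtain
\begin{equation}\label{stokes}
u_s(p+h)=\int_{\Sigma_\eta}G_s(p+h-w)\,u(w)\,dw+E,
\end{equation}
where $E$ is the contribution of the side $|x|=r$. By \eqref{gauss} and
\eqref{side},
\[
|E|\le Cs^{-n/2}e^{-r^2/(160s)}\,e^{|h|^2/s}.
\]
By \eqref{gauss} again, the integral in \eqref{stokes} has modulus at most
\[
Ce^{|h|^2/s}\int_{\R^n}s^{-n/2}e^{-|x-\xi|^2/(40s)}\,dx .
\]
In both bounds the factor multiplying $e^{|h|^2/s}$ is bounded uniformly in
$p$ and $s>0$. This gives {\bf (b)}.

Now take $h=0$ and let $s\to0$, so that $E\to0$. In the integral in
\eqref{stokes} substitute $x=\xi+2\sqrt s\,y$. The new integrand is
dominated by $Ce^{-|y|^2/10}$. Hence $u_s(p)\to J(i)\,u(p)$, where
\[
J(\zeta)=\pi^{-n/2}\det(I+\zeta S)\int_{\R^n}e^{-(y+\zeta Sy)^2}dy,
\qquad S=\Phi_x(\xi,\eta).
\]
Since $\|S\|\le1/4$, we have $\re\big((y+\zeta Sy)^2\big)\ge|y|^2/10$ for
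$|\zeta|<3/2$, and $J$ is holomorphic on this disc. For real $\zeta$ in the
disc, a linear change of variables shows that $J(\zeta)=1$. Hence
$J(i)=1$, which gives {\bf (c)}.
\end{proof}

\begin{proof}[End of the proof of Theorem~\ref{main}]
Assume that $M$ is $CR$-hypoelliptic at $0$, and let $u$ be a $CR$
distribution near $0$. It is smooth on a smaller neighborhood, so
Lemma~\ref{heat} provides $K$ and $u_s$. By Lemma~\ref{deriv}, we can apply
Lemma~\ref{hull} to $K$. Fix $0<\eps\le1$ with $8n\eps\le c\sqrt\eps$. Then
{\bf (b)} and Lemma~\ref{hull} give
\begin{equation}\label{gain}
|u_s(z)|\le Ce^{\eps^2/s}\qquad\text{for }z\in B_{8n\eps},\ s>0 .
\end{equation}
Define
\begin{equation}\label{poisson}
P(z,t)=\int_0^\infty\kappa(t,s)\,u_s(z)\,ds,\qquad
\kappa(t,s)=\frac{t}{2\sqrt\pi}\,s^{-3/2}e^{-t^2/(4s)} .
\end{equation}
By \eqref{gain}, $P$ is holomorphic for $z\in B_{8n\eps}$ and
$\re(t^2)>4\eps^2$. It is bounded in $z$, locally uniformly in $t$, and we
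may differentiate under the integral sign. On this domain $\kappa u_s\to0$
both as $s\to0$ and as $s\to\infty$. As $\kappa_{tt}=\kappa_s$, an
integration by parts and {\bf (a)} yield
\begin{equation}\label{laplace}
\partial_t^2P=-\Delta P .
\end{equation}

We use \eqref{laplace} to continue $P$ from $t=3\eps$ to $t=0$. If
$z\in B_{4n\eps}$, the polydisc with center $z$ and radii $4\sqrt n\,\eps$
lies in $B_{8n\eps}$. The operator $\Delta^l$ is a sum of $n^l$ partial
derivatives of order $2l$. So Cauchy's inequalities give, for $f$
holomorphic on $B_{8n\eps}$,
\[
|\Delta^lf(z)|\le(2l)!\,(4\eps)^{-2l}\sup\nolimits_{B_{8n\eps}}|f| .
\]
Apply this to $P(\cdot,3\eps)$ and $\partial_tP(\cdot,3\eps)$. By
\eqref{laplace} we get $|\partial_t^jP(z,3\eps)|\le C'j!\,(4\eps)^{-j}$,
with $C'$ independent of $j\ge0$ and $z\in B_{4n\eps}$. Therefore
\[
H(z,t)=\sum_{j=0}^\infty\partial_t^jP(z,3\eps)\,\frac{(t-3\eps)^j}{j!}
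\]
is holomorphic on $B_{4n\eps}\times\{|t-3\eps|<4\eps\}$. In particular,
$\tilde u=H(\cdot,0)$ is holomorphic on $B_{4n\eps}$.

It remains to check that $\tilde u(p)=u(p)$ for $p\in K\cap B_{4n\eps}$. By
{\bf (b)} with $h=0$, the function $s\mapsto u_s(p)$ is bounded. So for
$z=p$ the integral \eqref{poisson} is holomorphic in the whole sector
$|\arg t|<\pi/4$. It equals $H(p,t)$ near $t=3\eps$, and hence for all
$0<t\le3\eps$. For these $t$, the substitution $s=t^2/(4\sigma^2)$ gives
\[
H(p,t)=\frac2{\sqrt\pi}\int_0^\infty
e^{-\sigma^2}\,u_{t^2/(4\sigma^2)}(p)\,d\sigma .
\]
Let $t\to0$. By {\bf (c)} and dominated convergence, $H(p,0)=u(p)$. Thus
$\tilde u$ extends the germ of $u$ at $0$. As the generic embedding was
arbitrary, the theorem follows.
\end{proof}

\section{Locally integrable structures}\label{sec4}
\begin{proof}[Proof of Theorem~\ref{lis}]
Functions of the form $\tilde u\circ Z$ are smooth. Conversely, suppose
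that all germs of solutions at $p_0$ are smooth. We may take $Z(p_0)=0$.
The derivation of \eqref{coord} used only the independence of the $dZ_j$,
so it applies on $N$, with $m=\dim N-n$.

Let $u$ be a solution near $p_0$. It is smooth near $p_0$, and there $du$
is a combination of the $dZ_j$. Read the integrals in the proof of
Lemma~\ref{heat} as integrals in the variables $(x,\eta)$, with
$w=Z(x,\eta)$. That proof then gives a compact neighborhood $Q$ of $p_0$ in
$N$ and entire functions $u_s$ which satisfy {\bf (a)} and {\bf (b)} for
$K=Z(Q)$, and for which $u_s(Z(q))\to u(q)$ at each $q\in Q$.

In the proof of Lemma~\ref{deriv}, take for $A$ the continuous functions on
$Q$ that are solutions in its interior. This yields \eqref{est} for $K$.
Lemma~\ref{hull} and the end of the proof of Theorem~\ref{main} involve
only $K$ and the $u_s$. They produce $\tilde u$, holomorphic near $0$, with
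$\tilde u(Z(q))=\lim_{s\to0}u_s(Z(q))=u(q)$ for all $q$ near $p_0$.
\end{proof}

\end{document}
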